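\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SW}{{\mathcal{W}}}
\newcommand{\SY}{{\mathscr{Y}}}
\newcommand{\SM}{{\mathcal{M}}}
\newcommand{\Engel}{{\mathscr{E}}}
\newcommand{\FEngel}{{\mathscr{E}^f}}
\newcommand{\Osc}{{\mathscr{O}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\NS}{{\mathbb{S}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\Op}{{\mathcal{O}p}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Oscillating Engel structures}
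\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58A17, 58A30.}
\keywords{Engel structures, $h$--principle, convex curves, disconjugacy}

\begin{abstract}
We study the Engel structures that contain a given line field transverse to their kernel. Casals, del Pino and Presas proved an $h$--principle for those that are sufficiently loose. If the line field has no closed orbits, we show that looseness can be replaced by a necessary condition, which we call oscillation. For a generic line field we show that two wiggles on each closed orbit suffice, in families of any dimension, and we determine exactly how much oscillation is needed in the absence of wiggles. For arbitrary line fields we obtain an explicit bound, linear in the dimension of the family.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed smooth $4$--manifold. A plane field $\SD\subset TM$ is an Engel structure if $\SE=[\SD,\SD]$ has rank $3$ and $[\SE,\SE]=TM$. Like contact structures, Engel structures are defined by an open condition and have no local invariants. It is therefore natural to ask how far their classification is governed by the underlying homotopy data.

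T.~Vogel \cite{Vo} showed that every parallelisable $4$--manifold carries an Engel structure, and the parametric existence $h$--principle was proven in \cite{CPPP}. Prolongations with large turning number were then classified in \cite{dP}, overtwisted structures in \cite{PV}, and loose structures in \cite{CPP}. Looseness refers to a line field $\SY\subset\SD$, the \emph{certificate}. Along each orbit of $\SY$ the plane field traces a locally convex curve in $\R\PP^2$, its \emph{development curve}. The structure is \emph{$N$--loose} if every orbit has an embedded segment along which this curve closes up into $N$ convex loops, called \emph{wiggles}.

R.~Casals, \'A.~del Pino and F.~Presas proved that formally homotopic $N$--loose families are Engel homotopic once $N\geq N_0$, where $N_0$ grows with the dimension of the family \cite[Theorem 2]{CPP}. For a fixed certificate without closed orbits, they deduced a complete $h$--principle for $\infty$--loose structures \cite[Theorem 3]{CPP}. In this article we ask how much of this hypothesis is needed.

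\subsection{Main Results}

Let $\Engel(M,\SY)$ be the space of Engel structures that contain $\SY$ and whose kernel is transverse to $\SY$, and let $\FEngel(M,\SY)$ be its formal counterpart. An arc of an orbit is \emph{oscillating} if its development curve is not globally convex, that is, if it crosses some line three times. A structure is \emph{oscillating} if every orbit has such an arc, where a closed orbit may be traversed many times. These structures form a subspace $\Osc(M,\SY)\subset\Engel(M,\SY)$. It contains all $1$--loose structures, but its elements need not have any wiggles.

\begin{theorem}\label{thm:aperiodic}
Let $\SY$ be a line field without closed orbits on a closed $4$--manifold $M$. Then $\Osc(M,\SY)$ is a union of connected components of $\Engel(M,\SY)$, and the inclusion
$$\Osc(M,\SY)\longrightarrow\FEngel(M,\SY)$$
is a weak homotopy equivalence. If every orbit of $\SY$ is dense, then all the other components of $\Engel(M,\SY)$ are weakly contractible.
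\end{theorem}

Thus no larger subspace of $\Engel(M,\SY)$ satisfies the $h$--principle. The additional components exist for some line fields and not for others; see Section \ref{sec:app}.

Closed orbits require a further hypothesis. We say that $\SY$ has \emph{discrete closed orbits} if, for every $L$, it has finitely many closed orbits of length at most $L$. This holds when all closed orbits are hyperbolic, which is the generic case.

\begin{theorem}\label{thm:discrete}
Let $\SY$ have discrete closed orbits, let $K$ be a compact CW--complex, and let $\SD_0,\SD_1:K\longrightarrow\Osc(M,\SY)$ be homotopic in $\FEngel(M,\SY)$. Suppose that for each $i$ and each closed orbit $c$ one of the following holds:
\begin{itemize}
\item[(a)] for all $k\in K$, the orbit $c$ contains two wiggles of $\SD_i(k)$ with disjoint interiors;
\item[(b)] for all $k\in K$, the orbit $c$ contains $\lfloor\dim(K)/2\rfloor+2$ disjoint embedded oscillating arcs of $\SD_i(k)$.
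\end{itemize}
Then $\SD_0$ and $\SD_1$ are homotopic in $\Osc(M,\SY)$.
\end{theorem}

So, whatever the dimension of $K$, one can take $N_0=1$ for a certificate without closed orbits and $N_0=2$ for a generic one. In (b), on the other hand, the dependence on $K$ is real. Call an oscillating structure \emph{$N$--oscillating} if each closed orbit contains $N$ disjoint embedded oscillating arcs. This is weaker than being $N$--loose.

\begin{theorem}\label{thm:sharp}
For every $N\geq2$ there are a line field $\SY$ on $\T^4$ with exactly eight closed orbits, all hyperbolic, and two $N$--oscillating families $\NS^{2N-2}\longrightarrow\Engel(\T^4,\SY)$ that are homotopic in $\FEngel(\T^4,\SY)$ but not in $\Engel(\T^4,\SY)$. Hence the number in Theorem \ref{thm:discrete}(b) is optimal in every dimension $\dim(K)\geq2$.
\end{theorem}

Our last result makes no assumption on the certificates, which may vary with the parameter.

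\begin{theorem}\label{thm:general}
Let $\SD_0,\SD_1$ be $K$--families of Engel structures that are $(3\dim(K)+10)$--oscillating with respect to $K$--families of line fields $\SY_0,\SY_1$. If they are formally homotopic, then they are Engel homotopic. If $\SY_0=\SY_1$ and the formal homotopy keeps these certificates, then so does the Engel homotopy.
\end{theorem}

The closest precedents with a fixed certificate concern a single curve. J.A.~Little \cite{Lit} found that simple closed convex curves form their own component, B.~Khesin and B.~Shapiro \cite{KS} counted the components for curves with monodromy, and N.~Saldanha \cite{Sal} computed the homotopy type of the spaces of convex arcs. We rely on Saldanha's work, and the obstruction in Theorem \ref{thm:sharp} is his.

Section \ref{sec:arcs} treats families of convex arcs. Its main new point is Proposition \ref{prop:wiggles}, which shows that a single wiggle gives flexibility even if it cannot be chosen continuously. Section \ref{sec:main} proves Theorems \ref{thm:aperiodic}, \ref{thm:discrete} and \ref{thm:general}. Section \ref{sec:app} contains examples and the proof of Theorem \ref{thm:sharp}. Section \ref{sec:appendix} discusses the scope of the results.

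\section{Engel structures and convex arcs}\label{sec:arcs}

We write $\Op(A)$ for an unspecified small neighbourhood of $A$. Spaces of smooth objects carry the $C^\infty$--topology, and lengths are measured with an auxiliary metric on $M$.

\subsection{Engel structures and frame fields}

The kernel of an Engel structure is the line field $\SW\subset\SD$ with $[\SW,\SE]\subset\SE$. A \textbf{formal Engel structure} is a complete flag $\SW\subset\SD\subset\SE\subset TM$ with isomorphisms $\det(\SD)\cong\SE/\SD$ and $\det(\SE/\SW)\cong TM/\SE$. For a genuine structure these come from the Lie bracket.

The linearised holonomy of $\SY$ defines a parallel transport in $\nu=TM/\SY$ along the orbits. Over an oriented arc of an orbit, a parallel basis identifies $\nu$ with $\R^3$, and $\SD/\SY$ becomes the development curve. A plane field $\SD\supset\SY$ lies in $\Engel(M,\SY)$ if and only if these curves are immersed and have no inflection points \cite{CPPP,CPP}. Each of them then has a unique lift $\gamma$ to $\NS^2$ with $\det(\gamma,\gamma',\gamma'')>0$. Its Frenet frame $F=(\gamma,\tau,n)\in\SO(3)$ satisfies
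\begin{equation}\label{eq:frenet}
\gamma'=c_1\tau,\qquad\tau'=-c_1\gamma+c_2n,\qquad n'=-c_2\tau,\qquad c_1,c_2>0.
\end{equation}

An element of $\FEngel(M,\SY)$ gives a flag in $\nu$ and isomorphisms $\SY\otimes\SD/\SY\cong\SE/\SD$ and $\SY\otimes\SE/\SD\cong TM/\SE$. Over an oriented arc this also determines a path in $\SO(3)$: pick a vector spanning $\SD/\SY$, apply the two isomorphisms, orthonormalise, and choose the common sign that makes the determinant positive. We have only forgotten contractible data, namely $\SW$ and two positive factors. Hence, up to weak equivalence, formal structures are the continuous sections of a bundle with fibre $\SO(3)$. We call these sections \textbf{frame fields}.

A family parametrised by $K$ is regarded as a single frame field on $M\times K$, and $\SY$ may depend on $k\in K$. Transversals to the orbits are locally open subsets of $\R^3\times K$. A \textbf{flowbox} $S\times I$ is an embedded family of orbit arcs, its flowlines, parametrised by a subset $S$ of a transversal and equipped with a parallel trivialisation of $\nu$.

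In order to concatenate curves freely, we relax their regularity.

\begin{definition}
A \textbf{convex arc} is an absolutely continuous path $F:[a,b]\longrightarrow\SO(3)$ satisfying (\ref{eq:frenet}) almost everywhere, with $c_1,c_2\in L^1$. Convex arcs are topologised by $F(a)$ and the $L^1$--norm of $(c_1,c_2)$. A frame field is \textbf{convex} on an open set if, in each flowbox there, it is a continuous family of convex arcs.
\end{definition}

A change of flowbox multiplies $c_1$ and $c_2$ by positive continuous functions, so the last notion is intrinsic. In a concatenation $\alpha*\beta$ the arcs are translated in $\SO(3)$ so that they fit, and are reparametrised affinely. \emph{All homotopies of arcs fix the two end frames.}

\subsection{Extension and smoothing}

\begin{lemma}\label{lem:extension}
Let $T$ be a compact metric space, $T_0\subset T$ a closed subset, and $Q_0,Q_1:T\longrightarrow\SO(3)$ continuous. A family of convex arcs from $Q_0$ to $Q_1$ over $T_0$ extends to such a family over $\Op(T_0)$.
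\end{lemma}
\begin{proof}
The positive pairs $(c_1,c_2)$ form a convex set. Extend them by Dugundji's theorem and integrate starting from $Q_0$. Near $T_0$ the final frame is close to $Q_1$. To correct it, fix a bump function $\rho\geq0$ supported in the interior of the interval and replace $c_2$ by $c_2\exp(\rho\langle v,\gamma\rangle)$, with $v\in\R^3$. Since $c_2$ is the speed of rotation about $\gamma$, the derivative of the final frame at $v=0$ is
$$v\longmapsto\int\rho\,c_2\,\langle v,\gamma\rangle\,\gamma\,dt\in\R^3\cong\mathfrak{so}(3).$$
This map is positive definite, because no subarc lies in a great circle. The implicit function theorem provides the required $v$, which is continuous and vanishes over $T_0$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
A convex frame field on $M\times K$ is homotopic, through $C^0$--close convex frame fields, to a family of Engel structures. If it is already such a family near a closed set $K'\subset K$, the homotopy can be taken relative to $K'$. Likewise, a compact family of convex arcs can be made smooth by a $C^0$--small homotopy.
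\end{lemma}
\begin{proof}
In a flowbox, mollify $(c_1,c_2)$ along the flowlines and interpolate linearly with the original pair using a cut-off function. Restore the final frames with the correction above, which is small and vanishes on the flowlines that were not changed. The result is smooth along the orbits, with continuous derivatives, wherever the cut-off is locally $1$ and wherever this was already so. After finitely many flowboxes this holds everywhere. Finally, approximate the line subbundle $\langle\gamma\rangle\subset\nu$, in the $C^2$--topology along the orbits, by one that is smooth on each $M\times\{k\}$. For arcs only the first step is needed.
\end{proof}

\subsection{Oscillating arcs}

\begin{definition}
A convex arc is \textbf{oscillating} if $\det(\gamma(t_0),\gamma(t_1),\gamma(t_2))<0$ for some $t_0<t_1<t_2$. A smooth convex arc is \textbf{disconjugate} if no great circle meets it more than twice, counting multiplicities. It is a \textbf{wiggle} if it is not oscillating and its end frames agree.
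\end{definition}

Oscillation is a $C^0$--open condition. The wiggles of \cite{CPP} are wiggles in this sense. We use the following known facts.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(i)] \emph{(\cite[Chapter 3]{Cop}, \cite{She})} Disconjugacy is an open condition. A smooth convex arc is non-oscillating if and only if all its proper compact subarcs are disconjugate.
\item[(ii)] \emph{(\cite{Lit,SS,An,Sal})} Consider the smooth convex arcs with given end frames, in a given homotopy class of paths in $\SO(3)$. The non-oscillating ones, if there are any, form a contractible connected component. The oscillating ones form a connected and simply connected space. The wiggles with a given end frame form a contractible space.
\end{itemize}
\end{theorem}

More precisely, Saldanha shows that the oscillating arcs in (ii), which he calls non-convex, have the homotopy type of $\Omega\NS^3$, of $\Omega\NS^3\vee\NS^2\vee\NS^6\vee\cdots$, or of $\Omega\NS^3\vee\NS^4\vee\NS^8\vee\cdots$. By Lemma \ref{lem:smoothing}, their connectedness and simple connectedness hold without the smoothness assumption.

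For a smooth convex curve, let $\eta(t)$ be the supremum of those $b$ in its domain for which $[t,b]$ is disconjugate. By (i), the arc $[t,b]$ oscillates exactly when $b>\eta(t)$. Since disconjugacy and oscillation are both open, $\eta$ depends continuously on $t$ and on the curve. By (i) again, it is strictly increasing until it reaches the end of the domain. A wiggle that starts at $t$ ends at $\eta(t)$.

Call a triple of frames $F_i=(p_i,\tau_i,n_i)$, $i=0,1,2$, \textbf{positive} if
$$\langle n_i,p_j\rangle>0\ \text{ for all } i\neq j,\qquad\det(p_0,p_1,p_2)>0.$$
This condition is open and invariant under cyclic permutations. The determinant cannot vanish while the six inner products are positive: the three points would lie in a half great circle, and the tangent circle at the middle one would separate the other two.

\begin{lemma}\label{lem:graphs}
Let $\gamma$ be a disconjugate arc from $F_0$ to $F_2$. The disconjugate arcs that agree with $\gamma$ near its ends form a convex set, in coordinates depending continuously on $(F_0,F_2)$. One of them passes through a frame $F_1$ at an interior time if and only if $(F_0,F_1,F_2)$ is positive.

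Consequently, a compact family of disconjugate arcs can be deformed, away from the ends, to pass through any continuous family of such frames $F_1$. The parametrised germ of the curve at $F_1$ may also be prescribed.
\end{lemma}
\begin{proof}
The arc lies in the triangle bounded by its chord and its two end tangents. Take an affine chart in which the endpoints are $(\pm1,0)$ and the third vertex is $(0,-1)$. The arcs in question are the curves $(\xi(t),g(\xi(t)))$ with $\xi'>0$, $g''>0$ and given germs at the ends. These are convex conditions on $(\xi,g)$.

Positivity says that $p_1$ is interior to the triangle and that both endpoints lie strictly above the line of $F_1$. These are exactly the conditions for some $g$ to have the $1$--jet given by $F_1$, and then any convex germ with that frame can be realised. Prescribing a jet or a germ is an affine condition, so local choices can be glued with a partition of unity and reached by linear interpolation.
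\end{proof}

\subsection{Coils}

Fix a small circle $\sigma\subset\NS^2$, traversed once. A \textbf{coil} is a translate of $\omega=\sigma*\sigma$. It is oscillating, and it is null-homotopic as a loop in $\SO(3)$. By Theorem \ref{thm:known}(ii), every oscillating arc $\beta$ is homotopic to $\omega*\beta$ through oscillating arcs. The case $\omega\simeq\omega*\omega$ is \emph{Little's homotopy}.

The next lemma is the standard device of spreading loops along a curve \cite{Lit,Sal,CPP}.

\begin{lemma}\label{lem:spread}
Let $(\Psi_x)_{x\in T}$ be a compact family of continuous paths in $\SO(3)$ which is a family of convex arcs over a closed set $A\subset T$. Then $\omega*\Psi_x$ is homotopic to a family of convex arcs, by a homotopy that is convex over $A$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:extension} there are convex arcs $\omega_g$ from $1$ to $g$, for $g$ near $1\in\SO(3)$, with $\omega_1=\omega$. Subdivide the domain by $t_0<\dots<t_r$ so finely that $\omega_g$ is defined for $g=\Psi_x(t_i)^{-1}\Psi_x(s)$ whenever $s\in[t_i,t_{i+1}]$. Use Little's homotopy to turn the initial coil into $r$ coils, and slide their insertion points along $\Psi_x$ to $t_0,\dots,t_{r-1}$. Then deform the $i$th piece through
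$$\omega_{\Psi_x(t_i)^{-1}\Psi_x(s)}*\Psi_x|_{[s,t_{i+1}]},\qquad s\in[t_i,t_{i+1}].$$
The final arcs are convex, and every step is convex over $A$.
\end{proof}

\subsection{Supple families of arcs}

\begin{definition}
A family of convex arcs is \textbf{supple} if it is homotopic, through convex arcs, to a family of the form $\omega*\beta_x$.
\end{definition}

This is essentially Saldanha's notion of a loose family of curves; we change the word to avoid a clash with \cite{CPP}.

\begin{remark}\label{rem:open}
A family that is supple over a compact set is supple over a neighbourhood of it: apply Lemma \ref{lem:extension} first to the arcs $\beta_x$ and then to the homotopy. In particular, a family of oscillating arcs is supple near each parameter value. \hfill$\blacksquare$
\end{remark}

We give two global criteria, one for each case of Theorem \ref{thm:discrete}.

\begin{proposition}\label{prop:join}
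Let $J_1,\dots,J_r$ be families of oscillating arcs over $K$, with $\dim(K)\leq2r-1$. Then $K$ is covered by compact sets $K_1,\dots,K_r$ such that $J_i$ is supple over $K_i$, by a homotopy through oscillating arcs.
\end{proposition}
\begin{proof}
By a \emph{solution} for $J_i$ over $U\subset K$ we mean a homotopy through oscillating arcs from $J_i|_U$ to a family $\omega*\beta_k$ with $\beta_k$ oscillating. Solutions exist locally. Moreover, two solutions defined near $k$ are homotopic, through solutions, over a smaller neighbourhood. Indeed, at $k$ itself Theorem \ref{thm:known}(ii) allows us to join the two arcs $\beta_k$ and to fill the resulting loop, and Lemma \ref{lem:extension} extends this to nearby parameters.

Cover $K$ by the interiors of finitely many compact sets, near each of which we fix solutions for all the $J_i$. By compactness there is $\varepsilon>0$ such that, over any set of diameter less than $\varepsilon$ contained in two of them, the two solutions are homotopic. Since $\dim(K)\leq2r-1$, the cover has an open refinement of mesh less than $\varepsilon$ that splits into $2r$ collections of pairwise disjoint sets \cite{En}. Let $U_1,\dots,U_{2r}$ be their unions.

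The family $J_i$ has solutions over $U_{2i-1}$ and over $U_{2i}$, and these are homotopic over the intersection. Using a cut-off function as the homotopy parameter, we glue them to a solution over $U_{2i-1}\cup U_{2i}$. Now shrink these $r$ open sets to a compact cover.
\end{proof}

\begin{proposition}\label{prop:wiggles}
Let $(\gamma_x)_{x\in T}$ be a compact family of smooth oscillating arcs on $[0,1]$, each of which contains a wiggle. Then the family $\gamma_x|_{[0,1-\varepsilon]}$ is supple for all small $\varepsilon>0$.
\end{proposition}

No continuity is assumed for the wiggles. The proof sweeps all of them towards the initial point.

\begin{proof}
Let $t_0=t_0(x)>0$ be the smallest time for which $[t_0,1]$ is non-oscillating. It is continuous in $x$ for the same reason as $\eta$. Every wiggle starts in $[0,t_0]$, and $\eta(t)<1$ for $t<t_0$. Put $t_j=(1-j/r)t_0$, with $r$ so large that $t_{j-1}<\eta(t_j)$ for all $j\geq1$ and all $x$.

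We deform the family in $r$ steps, each supported away from the endpoints. After step $j$ every arc will have a wiggle starting in $[0,t_j]$. If $j<r$, nothing will have changed near $[0,\eta(t_{j+1})]$, so that the inequalities $t_j<\eta(t_{j+1})<1$ persist.

Consider step $j$ and write $t=t_j$. Call $(u,b)$ a \emph{window} for $x$ if
$$t_{j-1}<u<\eta(t)<b<\eta(u)\quad\text{and}\quad(F(u),F(t),F(b))\text{ is positive.}$$

\emph{If $(u,b)$ is a window, so is $(u',b')$ whenever $u\leq u'<\eta(t)$ and $b\leq b'<\eta(u')$.} While $u$ increases to $u'$, the arcs $[t,u]$ and $[u,b]$ remain disconjugate. Hence the six inner products remain positive, and so does the triple. Next, by Lemma \ref{lem:graphs}, the arc $[u',b]$ could be deformed to pass through $F(t)$. By Theorem \ref{thm:known}, an arc slightly longer than $[u',b']$ would remain non-oscillating, so $[u',b']$ would remain disconjugate. Therefore $(F(u'),F(t),F(b'))$ is positive.

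\emph{If $\gamma_x$ has a wiggle $[a,a']$ with $t\leq a\leq t_{j-1}$, then $x$ has a window.} If $a=t$, take $u$ and $b$ close to $a'=\eta(t)$. If $a>t$, then $a'>\eta(t)$. Take any $u\in(t_{j-1},\eta(t))$. The triple $(F(t),F(a),F(u))$ lies on a disconjugate arc, so it is positive. Since $F(a')=F(a)$, the triple $(F(u),F(t),F(a'))$ is positive too. The arc $[u,a']$ is disconjugate, so any $b$ slightly smaller than $a'$ will do.

Set $u_m=\eta(t)-1/m$ and $b_m=\eta(u_m)-1/m$, and define
\begin{align*}
O_m&=\{x\mid(u_m,b_m)\text{ is a window for }x\},\\
C_m&=\{x\mid\gamma_x\text{ has a wiggle }[a,a']\text{ with }a\leq t_{j-1}\text{ and }a'\geq u_m\}.
\end{align*}
By the first observation, the open sets $O_m$ increase to the set of parameters that have a window. The sets $C_m$ are decreasing, and they are compact because a limit of wiggles is a wiggle. A point of $\bigcap C_m$ has a wiggle with $a\leq t_{j-1}$ and $a'\geq\eta(t)$, hence with $a\geq t$. By the second observation it lies in $\bigcup O_m$. It follows that $C_m\subset O_m$ for large $m$. If $j<r$, we also require $u_m>\eta(t_{j+1})$ for all $x$.

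Use Lemma \ref{lem:graphs} to deform the arcs $[u_m,b_m]$ so that, over $C_m$, they pass through $F(t)$. Cut the deformation off inside $O_m$. If $x\in C_m$, the curve now runs from $F(t)$ to $F(u_m)$ and back to $F(t)$ along two disconjugate arcs. These lie on opposite sides of their common chord and have the same end tangents, so together they bound a convex region. This is a wiggle starting at $t$. If $x\notin C_m$, the wiggle provided by the previous step ends before $u_m$. It is therefore untouched, and it starts before $t$. This completes step $j$.

After step $r$, every arc begins with a wiggle $[0,\eta(0)]$, and $\eta(0)<1$ by Theorem \ref{thm:known}(ii). We may now discard a short final interval $[1-\varepsilon,1]$, on which nothing has changed. Since the space of wiggles is contractible, we can bring the family to the form $\sigma*\beta_x$. Lemma \ref{lem:extension} allows us to move the initial frame of $\beta_x$ a little along the circle $\sigma$, filling the gap with an arc of that circle. We obtain $\sigma*\sigma'*\beta'_x$, where $\sigma'$ is a fixed short arc of $\sigma$. The fixed arc $\sigma*\sigma'$ oscillates, so it is homotopic to $\omega*\sigma*\sigma'$.
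\end{proof}

\section{$h$--principle for oscillating Engel families}\label{sec:main}

We first show that oscillation is a homotopy invariant. We then prove an $h$--principle for families that have coils along a transversal, and explain how oscillation produces such coils.

\subsection{Oscillating Engel structures}\label{ssec:osc}

For $\SD\in\Engel(M,\SY)$, let $\Lambda(\SD)\subset M$ be the union of the orbits whose complete development curve has no oscillating arc. It is a closed set, and $\SD$ is oscillating when it is empty.

\begin{proposition}\label{prop:invariance}
For any line field $\SY$, the set $\Lambda(\SD)$ is a locally constant function of $\SD$. In particular, $\Osc(M,\SY)$ is a union of connected components of $\Engel(M,\SY)$.
\end{proposition}
\begin{proof}
Say that $\SD_0$ and $\SD_1$ are \emph{close} if, along every orbit, they are spanned modulo $\SY$ by sections $X_0,X_1$ of $\nu$ such that $X_0+\chi(X_1-X_0)$ defines a convex curve for every smooth $\chi:\R\longrightarrow[0,1]$ with $|\chi'|,|\chi''|\leq10$. Since $M$ is compact, every structure has a neighbourhood in which any two are close.

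Take $\chi$ equal to $1$ on $[a,b]$ and supported in $[a-1,b+1]$. The functions $s\chi$, $s\in[0,1]$, define a compactly supported convex homotopy that splices the arc $[a,b]$ of $\SD_1$ into the curve of $\SD_0$. If the orbit lies in $\Lambda(\SD_0)$, the spliced curve is non-oscillating by Theorem \ref{thm:known}(ii). As $[a,b]$ is arbitrary, $\Lambda(\SD_0)\subset\Lambda(\SD_1)$. The reverse inclusion follows by symmetry.
\end{proof}

Only derivatives along the orbits were used, so the proposition also applies to structures that are smooth along the orbits and merely continuous transversally.

Two further remarks will be needed. First, for a compact oscillating family there is a constant $\ell$ such that \emph{every arc of length $\ell$ oscillates}. Indeed, the midpoints of oscillating arcs of length $r$ form an open set, and these sets increase with $r$ and cover $M\times K$. In particular, a non-closed orbit contains infinitely many disjoint oscillating arcs.

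Secondly, \emph{$N$--loose structures are $N$--oscillating}. If $[a,b]$ contains $N$ wiggles, then $\eta^N(a)\leq b$. By continuity of $\eta$, any slightly longer arc contains $N$ disjoint oscillating arcs.

\subsection{Existence and uniqueness of marked families}

\begin{definition}
A frame field on $M\times K$ is \textbf{$m$--marked}, $m\geq1$, if there are a compact subset $\Sigma$ of a transversal, meeting every orbit, and a flowbox $\Op(\Sigma)\times I$ each of whose flowlines consists of $2m$ coils, $m$ on either side of the transversal. A family of Engel structures is \textbf{supple} if it is homotopic, through convex frame fields, to a marked one.
\end{definition}

The number $m$ can be increased at will by Little's homotopy, cut off outside a neighbourhood of $\Sigma$. The next proposition plays the role of the reduction and extension arguments of \cite{CPP}. We give a direct proof, which keeps the line fields fixed.

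\begin{proposition}\label{prop:marked}
Let $K'\subset K$ be closed, and let $\Phi$ be a frame field on $M\times K$ that is convex and $m$--marked over a neighbourhood of $K'$. Then $\Phi$ is homotopic to a convex $m$--marked frame field. Over $K'$, the homotopy is convex and keeps $2m-2$ coils on every orbit.
\end{proposition}
\begin{proof}
\emph{Step 1: marking.} Retain the given marking over a smaller compact neighbourhood $K''$ of $K'$. By compactness, the orbits over the closure of $K\setminus K''$ are all met by finitely many small compact flowboxes that avoid both the marking flowbox and $M\times K'$. Treat these one at a time. Each flowline meets the transversals chosen so far in a finite set. Hence the base of the flowbox can be covered by finitely many compact pieces which, placed at suitable distinct heights, avoid those transversals. Add these pieces to $\Sigma$.

In thin disjoint flowboxes around the new pieces, make $\Phi$ constant along the flowlines and insert $2m$ coils using a null-homotopy of $\omega$, cut off transversally. Now $\Phi$ is $m$--marked. We enlarge $\Sigma$ slightly so that every orbit meets its interior.

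A \emph{chord} is an arc of an orbit between two consecutive points of $\Sigma$. By compactness, the chords cover $M\times K$, their lengths are bounded above, and they are longer than some $\delta>0$. A limit of chords is a concatenation of chords.

\emph{Step 2: one family of chords.} Suppose that $\Phi$ is $m$--marked and is convex near a compact union of chords $Z$. Let $X$ be a compact family of coherently oriented chords, parametrised by their initial points. We claim that, after a homotopy that is convex near $Z$, the field is $m$--marked and is convex near $Z$ and near the chords of $X$.

Near $\Sigma$, use Little's homotopy to turn the outermost coil on each side into three. The inner $m$ coils on each side form a new marking. Remove the first and last $m+1$ coils from each chord in $X$. The remaining arcs begin with a coil. They thicken to a flowbox $T\times I$ whose flowlines also begin with a coil, and which is disjoint from the marking once we shrink $\Op(\Sigma)$.

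Since this flowbox avoids $\Sigma$, the set $Z$ meets it in entire flowlines. Let $A\subset T$ be a compact neighbourhood of these over which $\Phi$ is convex. Apply Lemma \ref{lem:spread} and cut the homotopy off outside a neighbourhood of $X$. This proves the claim. The inner $m-1$ coils on each side of $\Sigma$ were not touched.

\emph{Step 3: induction on the length.} Let $Z_\lambda$ be the union of $M\times K'$ and all chords of length at most $\lambda$. It is compact, and $\Phi$ is convex near $Z_\delta=M\times K'$. Suppose that $\Phi$ is convex near a compact neighbourhood $U$ of $Z_\lambda$.

Let $X$ be the set of chords of length at most $\lambda+\delta$ that are not contained in the interior of $U$. A limit of such chords cannot break into several, since each piece would have length at most $\lambda$ and would lie in $Z_\lambda$. So $X$ is compact. Let $Z\subset U$ be the closure of the union of $Z_\lambda$ with the other chords of length at most $\lambda+\delta$. It is a compact union of chords.

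Cover $X$ by finitely many small compact families. Apply Step 2 to each in turn, adding it to $Z$ afterwards. Then $\Phi$ is convex near $Z_{\lambda+\delta}$. The induction ends after finitely many steps.
\end{proof}

\begin{corollary}\label{cor:supple}
The following hold with the line fields fixed.
\begin{itemize}
\item[(i)] For any $N$, every formal family is homotopic to an $N$--oscillating family of Engel structures.
\item[(ii)] Let $K'\subset K$ have a collar along which the line fields are constant. A formal family over $K$ that is a supple family of Engel structures over $K'$ is homotopic, relative to $K'$, to a family of Engel structures.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), apply Proposition \ref{prop:marked} with $K'=\emptyset$ and $m=N$, and then Lemma \ref{lem:smoothing}. The coils remain oscillating under a $C^0$--small perturbation.

For (ii), insert in the collar the convex homotopy to a marked field, followed by its reverse, with constant stretches at the start and in the middle. Apply Proposition \ref{prop:marked} to the part of $K$ beyond the middle. The resulting homotopy is convex over the middle, so it can be absorbed into the collar. Conclude with Lemma \ref{lem:smoothing}.
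\end{proof}

\subsection{From oscillation to coils}\label{ssec:boxes}

Call a compact flowbox \emph{supple} if its flowlines form a supple family of arcs. If finitely many \emph{disjoint} supple flowboxes meet every orbit, then the family of Engel structures is supple. Indeed, we may enlarge them slightly by Remark \ref{rem:open}, perform the homotopies with a transversal cut-off, and double the resulting coils.

Disjointness will come from general position. The argument is modelled on the tower lemmas of C.~Bonatti and S.~Crovisier \cite{BC} and of Y.~Gutman \cite{Gu}. Put $d=\dim(K)+3$.

\begin{lemma}\label{lem:general}
Let $S_1,\dots,S_r$ be open transversals in $M\times K$. There is a sequence of relatively compact open sets $V_j\subset S_{i(j)}$, containing a basis of each $S_i$, such that for every orbit there are at most $d$ pairs $(j,y)$ with $y\in\partial V_j$ on that orbit.
\end{lemma}
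\begin{proof}
Take a sequence of continuous functions, equal to $-1$ on a small ball in some $S_i$ and to $1$ outside a slightly larger one, with the balls running through countable bases. We set $V_j=\{f_j<0\}$, where $f_j$ is a perturbation of the $j$th function of size less than $1$. The sequences $(f_j)$ form a Baire space.

Fix indices $j_0,\dots,j_d$, a compact subset $C$ of a transversal, and holonomy embeddings $h_a:C\longrightarrow S_{i(j_a)}$ whose images are disjoint whenever the indices $j_a$ agree. Consider the condition that
$$(f_{j_0}\circ h_0,\dots,f_{j_d}\circ h_d):C\longrightarrow\R^{d+1}$$
misses the origin. It is open. It is also dense: since $\dim(C)\leq d$, the map can be approximated by one that misses the origin \cite{En}, and by Tietze's theorem the approximation comes from a small change of the $f_j$. Countably many such conditions account for all tuples of $d+1$ distinct pairs $(j,y)$ on a common orbit. A generic sequence satisfies them all.
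\end{proof}

\begin{proposition}\label{prop:boxes}
Consider a $K$--family of Engel structures with certificates, and a compact set $B\subset M\times K$, possibly empty. Suppose that every orbit missing the interior of $B$ contains $3d+1$ disjoint embedded oscillating arcs that avoid $B$. Then these orbits are all met by finitely many supple flowboxes, disjoint from one another and from $B$.
\end{proposition}
\begin{proof}
Call an oscillating arc \emph{short} if it is the concatenation of two disconjugate arcs. This is an open condition, and every oscillating arc contains a short one, of the form $[t,\eta(t)+\varepsilon]$. A short arc meets at most three members of a disjoint collection of oscillating arcs, because each one that it meets contains one of its two endpoints or its splitting point.

On each orbit missing the interior of $B$, choose $3d+1$ disjoint short arcs avoiding $B$. Thicken them to disjoint flowboxes $S\times J_a$, $a=0,\dots,3d$, over a common open transversal $S$, so that $\{y\}\times J_a$ lies on the orbit of $y\in S$. If $S$ is small, these avoid $B$, and their flowlines are short and form supple families. By compactness there are finitely many such transversals $S_1,\dots,S_r$, and compact sets $C_i\subset S_i$, such that each orbit in question meets some $C_i$. Fix sets $V_j$ as in Lemma \ref{lem:general}.

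By induction on $i$ we select finitely many flowboxes $\overline{V_j}\times J_a$, using each index $j$ at most once. At stage $i$, let $C\subset C_i$ be the compact set of points whose orbit meets none of the open sets $V_j$ selected earlier. The orbit of $y\in C$ meets the earlier flowboxes only over the boundaries $\partial V_j$, hence in at most $d$ short arcs. These meet at most $3d$ of the arcs $\{y\}\times J_a$. So there are an index $a$ and a basic neighbourhood $V_j\subset S_i$ of $y$ such that $\overline{V_j}\times J_a$ avoids all the earlier flowboxes.

Cover $C$ by finitely many of these neighbourhoods. The new flowboxes with different values of $a$ are disjoint, and we merge those with the same value into a single supple flowbox. After stage $r$, all the required orbits are met.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

We have $3d+1=3\dim(K)+10$. Proposition \ref{prop:boxes}, with $B=\emptyset$, shows that both families are supple. The complements of the formal kernel in a formal Engel plane form an affine space. Hence $\SY_0$ and $\SY_1$ extend to line fields along the formal homotopy, which we take to be constant near its ends. Now apply Corollary \ref{cor:supple}(ii) to $K\times\{0,1\}\subset K\times[0,1]$. \hfill$\Box$

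\subsection{Proof of Theorem \ref{thm:aperiodic}}

The first claim is Proposition \ref{prop:invariance}. Consider a map of pairs
$$(\D^r,\partial\D^r)\longrightarrow(\FEngel(M,\SY),\Osc(M,\SY)).$$
For $r=0$, Corollary \ref{cor:supple}(i) deforms it into $\Osc(M,\SY)$. For $r>0$, the boundary family is supple by Proposition \ref{prop:boxes}, since there are no closed orbits. Corollary \ref{cor:supple}(ii) deforms the map, relative to the boundary, into $\Engel(M,\SY)$. Its image lies in $\Osc(M,\SY)$ because the disc is connected. This proves the weak equivalence.

Suppose now that every orbit is dense. Let $(\SD_k)$ be a sphere in a non-oscillating component, and fix $\SD_*$ in that component. Throughout the component, $\Lambda$ is closed, invariant and non-empty. Thus $\Lambda=M$ and all compact orbit arcs are disconjugate. By Proposition \ref{prop:invariance}, this remains true during the homotopies below.

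By compactness there is $r$ such that each $\SD_k$ is joined to $\SD_*$ by a chain of $r$ steps in which consecutive structures are close. Along any orbit, splice these structures successively on the intervals $[-r,r]\supset\dots\supset[-1,1]$. For $R=r+2$ we obtain a disconjugate arc from $F_k(-R)$ to $F_k(R)$ that passes through $F_*(0)$. So these three frames form a positive triple. Apply Lemma \ref{lem:graphs}, with a transversal cut-off, in one thin flowbox $S\times[-R,R]$. Afterwards, all the $\SD_k$ agree with $\SD_*$ on a non-empty open set $U\subset M$.

Every point of $M$ is interior to an orbit arc with both ends in $U$. Hence $M$ is covered by the interiors of finitely many compact flowboxes with both ends in $U$. In each of them in turn, interpolate linearly from $\SD_k$ to $\SD_*$ in the coordinates $(\xi,g)$ of Lemma \ref{lem:graphs}, cutting off in a slightly wider flowbox. The interpolation is constant on any open set where the two structures already agree. At the end, $\SD_k=\SD_*$ for all $k$. By Lemma \ref{lem:smoothing}, the sphere is null-homotopic in $\Engel(M,\SY)$. \hfill$\Box$

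\subsection{Proof of Theorem \ref{thm:discrete}}

By Corollary \ref{cor:supple}(ii) and Proposition \ref{prop:invariance}, it suffices to show that each of the two families is supple. Let $\ell$ be as in Subsection \ref{ssec:osc} and put $L=(3d+1)(\ell+1)$. An embedded arc of length $L$ contains $3d+1$ disjoint oscillating arcs.

Let $c$ be one of the finitely many closed orbits of length at most $L$. Cut it at a point and parametrise it by $[0,1]$. In case (a), the cut is interior to at most one of the two wiggles, so the arc $[0,1]$ properly contains a wiggle. By Proposition \ref{prop:wiggles}, the embedded arc $J_c=[0,1-\varepsilon]$ is supple over all of $K$.

In case (b), at least $r=\lfloor\dim(K)/2\rfloor+1$ of the arcs avoid the cut, so $\eta^r(0)<1$ for all $k$. For small $\varepsilon$, the formulas
\begin{equation}\label{eq:arcs}
a_1=\varepsilon,\qquad b_i=\eta(a_i)+\varepsilon,\qquad a_{i+1}=b_i+\varepsilon
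\end{equation}
define $r$ disjoint oscillating arcs $[a_i,b_i]\subset J_c=[0,1-\varepsilon]$ that depend continuously on $k$. Since $\dim(K)\leq2r-1$, Proposition \ref{prop:join} applies to them.

In both cases, Remark \ref{rem:open} extends the conclusion to nearby flowlines. That is, for a small transversal neighbourhood $V_c$, the flowbox $B_c=\overline{V_c}\times J_c\times K$ contains disjoint supple flowboxes that meet all its flowlines. We choose the $V_c$ so that:
\begin{itemize}
\item[-] the $B_c$ are disjoint and their flowlines have length at most $L+1$,
\item[-] $B_c$ meets no closed orbit of length at most $6L+3$ other than $c$,
\item[-] every orbit passes through $\bigcup_c\partial V_c$ at most three times.
\end{itemize}
The second condition can be met because the closed orbits are discrete. The third is Lemma \ref{lem:general} with $K$ a point.

Let $B=\bigcup_cB_c$ and consider an orbit that misses its interior. If it misses $B$, then it is non-closed or longer than $L$. Otherwise it is non-closed or longer than $6L+3$, and it meets $B$ in at most three flowlines. In either case it contains an embedded arc of length $L$ that avoids $B$. Proposition \ref{prop:boxes} now completes the collection of disjoint supple flowboxes to one that meets every orbit. \hfill$\Box$

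\section{Applications}\label{sec:app}

\subsection{Line fields with bounded holonomy}

By Theorem \ref{thm:aperiodic}, if $\SY$ has no closed orbits, the whole space $\Engel(M,\SY)$ satisfies the $h$--principle exactly when all its elements oscillate. The dynamics can force this.

\begin{corollary}
Suppose that $\SY$ has no closed orbits and that its linearised holonomy is uniformly bounded. Then $\Engel(M,\SY)\longrightarrow\FEngel(M,\SY)$ is a weak homotopy equivalence.
\end{corollary}
\begin{proof}
The speed of a development curve is bounded below, so its length is infinite. A non-oscillating curve meets each great circle at most twice, so its length is at most $2\pi$ by Crofton's formula.
\end{proof}

For instance, if $\SY$ is an irrational linear line field on $\T^4$, then $\Engel(\T^4,\SY)$ is weakly equivalent to the space of maps $\T^4\longrightarrow\SO(3)$.

\subsection{The Engel nilmanifold}

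Let $M$ be a compact quotient of the Engel group. It has a frame $X_1,\dots,X_4$ whose non-zero brackets are $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$. The plane field $\SD=\langle X_1,X_2\rangle$ is Engel, with kernel $\langle X_2\rangle$. For all but countably many $a$, every orbit of $Y=X_1+aX_2$ is dense \cite{AGH}.

We have $[Y,X_2]=X_3$, $[Y,X_3]=X_4$ and $[Y,X_4]=0$. So every development curve is the parabola $[1:t:t^2/2]$, which does not oscillate. By Theorem \ref{thm:aperiodic}, the space $\Engel(M,\langle Y\rangle)$ is weakly equivalent to the disjoint union of $\FEngel(M,\langle Y\rangle)$ and a non-empty discrete set.

\subsection{Proof of Theorem \ref{thm:sharp}}

Among the convex arcs with both end frames equal to $1$, let $\SM_N$ be the set of concatenations of $N$ wiggles. Saldanha \cite{Sal} proves that $\SM_N$ is a closed submanifold of codimension $2N-2$. After translating initial frames to $1$, an $\NS^{2N-2}$--family of closed convex curves therefore has a homotopy invariant mod $2$ intersection number with $\SM_N$. A curve with $N$ disjoint oscillating arcs that avoid the base point is not in $\SM_N$, since each arc would contain one of the $N-1$ junctions.

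\emph{A transverse disc.} A function $h:\R/2\pi N\Z\longrightarrow\R$ with $h+h''>0$ is the support function of the closed convex plane curve $(h+ih')e^{i\theta}$, which we view in an affine chart. The end tangents of an arc $[\theta,\theta+2\pi]$ are parallel, and the inner one meets the arc again. Thus $\eta(\theta)\leq\theta+2\pi$. Equality forces the two tangents to coincide and the arc not to cross itself, that is,
$$h(\theta+2\pi)=h(\theta),\qquad h'(\theta+2\pi)\leq h'(\theta).$$
Going once around the curve, we obtain a dichotomy. Either the $1$--jets of $h$ at the $N$ points $\theta+2\pi j$ all agree, or $\eta^N(\theta)<\theta+2\pi N$. In the second case there are $N$ disjoint oscillating arcs avoiding $\theta$.

Let $\psi$ be a small narrow bump at $\theta=\pi$, and let $\varphi$ be a narrow bump equal to $1$ near $0$. For $x=(x_j,x'_j)_{j=1}^{N-1}$ in a small disc $\D^{2N-2}$, put
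$$h_x(\theta)=1+\psi(\theta)+\sum_{j=1}^{N-1}\big(x_j+x'_j(\theta-2\pi j)\big)\,\varphi(\theta-2\pi j).$$
By the dichotomy at $\theta=\pi$, all these curves have $N$ disjoint oscillating arcs. For $x\neq0$, the arcs can be chosen to avoid the base point $\theta=0$. Near $h_0$, the submanifold $\SM_N$ is defined by the equality of the $1$--jets at the points $2\pi j$. So the disc meets $\SM_N$ only at its centre, and it does so transversely.

\emph{Closing the disc.} Over the boundary sphere, (\ref{eq:arcs}) gives $N$ continuous families of disjoint oscillating arcs that avoid the base point. By Proposition \ref{prop:join} and Little's homotopy, the boundary family can be made $(N+1)$--marked while these arcs remain oscillating.

This family is formally null-homotopic, since it bounds the disc above. The proofs of Proposition \ref{prop:marked} and Lemma \ref{lem:smoothing} do not use the dimension of $M$, so they apply to a circle with the trivial bundle $\R^3$. Hence the marked family bounds a disc of convex curves with at least $2N\geq N+1$ coils each.

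Gluing the pieces and smoothing, we obtain smooth closed convex curves $(\gamma_k)_{k\in\NS^{2N-2}}$. Each has $N$ disjoint oscillating arcs. Outside the first disc, these can be chosen to avoid the base point. The intersection number of the family with $\SM_N$ is therefore $1$.

\emph{The Engel structures.} On $\T^3\times\R/2\pi N\Z$, with coordinates $(y,\theta)$, define
$$Y=\partial_\theta-\varepsilon\sum_{i=1}^3\sin(y_i)\,\partial_{y_i},\qquad\SD_0(k)=\langle Y,\gamma_k(\theta)\rangle,$$
where $\gamma_k(\theta)\in\R^3$ is regarded as tangent to $\T^3$. For $\varepsilon=0$, all development curves are the $\gamma_k$. By openness, for small $\varepsilon>0$ this is an $N$--oscillating family in $\Engel(\T^4,\langle Y\rangle)$. The closed orbits of $Y$ are the eight circles on which all $\sin(y_i)$ vanish, and they are hyperbolic.

Along $\{y=0\}$ the linearised holonomy is scalar. So every element of $\Engel(\T^4,\langle Y\rangle)$ restricts there to a closed convex curve, and $\SD_0(k)$ restricts to $\gamma_k$. By Corollary \ref{cor:supple}(i), $\SD_0$ is formally homotopic to an $(N+1)$--oscillating family $\SD_1$. The curves of $\SD_1$ miss $\SM_N$, so the two families are not homotopic in $\Engel(\T^4,\langle Y\rangle)$.

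The same holds over $\NS^{2N-2}\times[0,1]$. In dimensions $2N-2$ and $2N-1$, Theorem \ref{thm:discrete}(b) asks for $N+1$ arcs, so that number is optimal. \hfill$\Box$

\section{Appendix: flexibility with a fixed certificate}\label{sec:appendix}

For a certificate without closed orbits, Theorem \ref{thm:aperiodic} and \cite[Theorem 3]{CPP} characterise looseness up to homotopy. A compact family can be deformed inside $\Engel(M,\SY)$ to an $\infty$--loose one if and only if each of its members oscillates. On a closed orbit, wiggles and oscillation behave differently: two wiggles suffice in all dimensions, whereas no fixed number of oscillating arcs does.

Two limitations should be noted. The obstructions of Section \ref{sec:app} concern homotopies that keep the certificate, so they do not produce tight Engel structures. Also, unlike \cite[Theorem 2]{CPP}, we do not count wiggles along our homotopies. In Theorems \ref{thm:aperiodic} and \ref{thm:discrete}, what is preserved is the certificate and the oscillation.

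We do not know whether one wiggle suffices in Theorem \ref{thm:discrete}(a), nor whether a number of wiggles independent of $K$ suffices when the closed orbits of the fixed certificate are not discrete. For homotopies that keep the certificate, Theorem \ref{thm:sharp} shows that the bound in Theorem \ref{thm:general} must grow linearly, but we do not claim that its constants are optimal.

\end{document}
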